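\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\hat{\mathbb C}}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\Si}{\Sigma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\db}{\bar\partial}
\newcommand{\leqs}{\lesssim}
\newcommand{\geqs}{\gtrsim}
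\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}

\title[Quantitative stability in general degree and genus]{Sharp quantitative stability for maps of general degree from closed surfaces into the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how well the energy defect $\de=E(v)-4\pi k$ of a degree $k$ map $v$ from a closed surface $\Si$ of positive genus into $S^2$ controls the distance of $v$ to the generalised minimisers, which consist of a meromorphic function on $\Si$ and a collection of bubbles. Rupflin and Woodward answered this question for $k=1$. We prove a quantitative stability estimate for every degree and every surface, and show that its form changes when $k$ reaches the gonality of $\Si$.

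For $k\geq2$ below the gonality, the sharp bound on the squared distance is $\de\abs{\log\de}$. From the gonality onwards it is $\de^{1/2}$ on every torus, and $\de^{1/3}$ on every surface of genus $2$ and on the general surface of each higher genus. On special surfaces each of the rates $\de^{1/5},\de^{1/7},\ldots$ occurs as the sharp one. The proof uses complex gauge transformations to reduce the problem to a finite dimensional family of Riccati equations.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

The Dirichlet energy
\[
E(v)=\tfrac12\int_\Si\abs{\na v}^2
\]
of a map $v\in H^1(\Si,S^2)$ from a closed, connected, oriented surface $(\Si,g_\Si)$ of genus $\gamma$ into $S^2\subset\R^3$ only sees the conformal structure of the domain. We therefore regard $\Si$ as a Riemann surface, take $g_\Si$ of constant curvature and identify $S^2$ with $\hC=\mathbb{CP}^1$. The \emph{energy defect}
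\[
\de_v:=E(v)-4\pi\deg(v)
\]
is non-negative and vanishes precisely for holomorphic maps. Up to a reflection we may assume that $k=\deg(v)\geq0$.

The infimum of the defect is zero in each such degree. It cannot be attained if $k\geq1$ is less than the \emph{gonality} $\gon(\Si)$, the smallest degree of a non-constant meromorphic function on $\Si$. Tori have gonality $2$. For $\gamma\geq2$ one has $2\leq\gon(\Si)\leq\lfloor\frac{\gamma+3}2\rfloor\leq\gamma$, and the general surface has gonality $\lfloor\frac{\gamma+3}2\rfloor$, see \cite{ACGH}. Whether or not minimisers exist, maps with small defect can form bubbles. The problem of quantitative stability is to bound their distance to the resulting singular objects in terms of $\de_v$.

This problem was solved by Rupflin \cite{R} for $\gamma=0$ and all $k$, and by Rupflin and Woodward \cite{RW} for $k=1$ and all $\gamma\geq1$. Here we allow both the genus and the degree to be arbitrary.

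We use a distance which combines the quantities that are estimated in these two papers. Let $R_0=\frac12\inj(\Si,g_\Si)$, and for $a\in\Si$ let $F_a:B_{R_0}(a)\to\DD_1$ be biholomorphic with $F_a(a)=0$. A \emph{configuration} $\uom$ consists of
\begin{itemize}
\item a holomorphic, possibly constant, \emph{base map} $\om_0:\Si_0:=\Si\to S^2$;
\item non-constant rational \emph{bubbles} $\om_i:\Si_i:=\hC\to S^2$ and points $a_i\in\Si$, $1\leq i\leq N$, where $N\geq0$;
\item a measurable partition $\Si=\Om_0\cup\dots\cup\Om_N$ with $\Om_i\subset B_{R_0}(a_i)$ for $i\geq1$.
\end{itemize}
Its degree is $\sum_{i\geq0}\deg(\om_i)$. Using $F_{a_i}$ to view $\Om_i$ as a subset of $\Si_i$, we set
\begin{equation}\label{def:dist}
D(v,\uom)^2:=\sum_{i=0}^N\Big(\int_{\Om_i}\abs{\na(v-\om_i)}^2+\int_{\Si_i\setminus\Om_i}\abs{\na\om_i}^2\Big),
\qquad \dist(v):=\inf_{\deg\uom=\deg v}D(v,\uom).
\end{equation}
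The second integral measures how far the bubbles are from being infinitely concentrated. For instance, the bubble $z\mapsto\lambda z$ contributes at least a multiple of $\lambda^{-2}$ when $\lambda\geq 1$. The best possible stability estimate is described by the function
\[
\Theta_k(\de):=\sup\{\dist(v)^2:\ v\in H^1(\Si,S^2),\ \deg(v)=k,\ \de_v\leq\de\}.
\]

One part of our main result involves the following form of Petri's condition.
\begin{itemize}
\item[$(P_k)$] If $f$ is a meromorphic function on $\Si$ with $1\leq\deg(f)\leq k$, then there is no holomorphic $1$-form $\phi\neq0$ for which $f^2\phi$ is holomorphic.
\end{itemize}
Such a form vanishes on twice the polar divisor of $f$, which forces $\deg(f)\leq\gamma-1$. So $(P_k)$ holds for all $k$ if $\gamma\leq2$, or if $\gamma=3$ and $\Si$ is not hyperelliptic. It also holds for all $k$ on the general surface of any genus, that is, outside a proper subvariety of moduli space. Indeed, by Gieseker's theorem \cite{G} the multiplication map $H^0(L)\otimes H^0(K_\Si\otimes L^{-1})\to H^0(K_\Si)$ is then injective for every line bundle $L$, whereas a pair $(f,\phi)$ as above would give the element $1\otimes f\phi-f\otimes\phi$ of its kernel.

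\begin{thm}\label{thm:main}
Let $\Si$ have genus $\gamma\geq1$ and let $k\geq1$. The following estimates hold for all $\de\in(0,\frac12]$, with constants that depend only on $\Si$ and $k$.
\begin{enumerate}
\item $\Theta_1(\de)\sim\de$, and $\Theta_k(\de)\sim\de\abs{\log\de}$ if $2\leq k<\gon(\Si)$.
\item If $\gamma=1$ and $k\geq2$, then $\Theta_k(\de)\sim\de^{1/2}$.
\item If $\gamma\geq2$, $k\geq\gon(\Si)$ and $(P_k)$ holds, then $\Theta_k(\de)\sim\de^{1/3}$.
\item If $\gamma\geq2$ and $k\geq\gon(\Si)$, then without any further assumption $\de^{1/3}\leqs\Theta_k(\de)\leqs\de^\theta$ for some $\theta=\theta(\Si,k)>0$.
\end{enumerate}
\end{thm}

Below the gonality almost minimisers have to concentrate, and this can be quantified without a logarithm.

\begin{thm}\label{thm:conc}
If $1\leq k<\gon(\Si)$, then for every $v\in H^1(\Si,S^2)$ of degree $k$ there are $p_1,\dots,p_k\in\Si$ with
\[
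\norm{\na v}_{L^2(\Si\setminus\bigcup_jB_R(p_j))}\leq C(\Si,k)\,R^{-k}\de_v^{1/2}\qquad\text{for all }R\in(0,1].
\]
\end{thm}

Cutting off the bubble $(\lambda z)^{-k}$ on a fixed annulus shows that both exponents are optimal. For $k=1$ the two theorems give the gradient and scale estimates of \cite[Theorem 1.1]{RW}.

Our last result shows that the exponent in part (iv) really depends on the conformal structure. Let $k=\gon(\Si)$ and let $\XX\subset\Si^k$ be the set of $k$-tuples of distinct points. For $a\in\XX$ we consider the Brill--Noether map
\[
M_a:\bigoplus_{i=1}^kT^{1,0}_{a_i}\Si\to H^0(K_\Si)^*,\qquad (M_ar)(\phi)=\sum_i\phi(r_i),
\]
and set $\sigma(a):=\min_{\abs r=1}\abs{M_ar}$ and $\ZZ:=\{\sigma=0\}\subset\XX$. The set $\ZZ$ consists of the unramified fibres of meromorphic functions of degree $k$.

\begin{thm}\label{thm:gon}
Let $\gamma\geq2$, $k=\gon(\Si)$ and $m\geq1$. Then $\Theta_k(\de)\leqs\de^{1/(2m+1)}$ on $(0,\frac12]$ if and only if every point of $\ZZ$ has a neighbourhood on which, for some $C$,
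\begin{equation}\label{eq:Lm}
d(a,\ZZ)^m\leq C\sigma(a).
\end{equation}
For each integer $m\geq2$ the compact Riemann surface of $y^{3(m-1)}=x^{3m}+1$ has gonality $k=3(m-1)$ and satisfies $\Theta_k(\de)\sim\de^{1/(2m+1)}$.
\end{thm}

\begin{rmk}
No positive exponent is thus valid for all surfaces. The one case in which we do not identify the optimal rate is that of degrees $k>\gon(\Si)$ on the special surfaces of genus at least $3$ for which $(P_k)$ fails.
\end{rmk}

\begin{rmk}
The drop of the exponent at the gonality is not caused by the details of \eqref{def:dist}. Our examples have bubbles of scale $\tau$, a gradient of size $\tau$ on a fixed open set, and $\dot H^1$-distance at least $c\tau$ from every minimiser. Their defect is $O(\tau^4)$ if $\gamma=1$ and $O(\tau^6)$ if $\gamma\geq2$. Also, the lower bounds hold for arbitrary measurable partitions, while the upper bounds only use sets formed from finitely many coordinate discs.
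\end{rmk}

For degree one maps $v:S^2\to S^2$, Bernand-Mantel, Muratov and Simon \cite{BMS} proved that there is a M\"obius map $\om$ with
\begin{equation}\label{eq:BMS}
\norm{\na(v-\om)}_{L^2}^2\leq C\de_v,
\end{equation}
and shorter proofs were found in \cite{HZ,T}. Deng, Sun and Wei \cite{DSW} showed that this fails in higher degree, where the sharp rate $\de\abs{\log\de}$ is due to Rupflin \cite{R}. The proofs in \cite{T,R,RW} are based on gradient flows and {\L}ojasiewicz estimates. Those of \cite{RW} build on the work of Malchiodi, Rupflin and Sharp \cite{MRS}, in which holomorphic $1$-forms already govern the energy of a single bubble. That spaces of holomorphic maps can be singular is classical, see for example \cite{AN,ACGH}. The rates in parts (ii) and (iii) have a different origin, since under $(P_k)$ the linearised Cauchy--Riemann operator is surjective at every minimiser.

Our argument uses no flow. Of the stability results above we only need \eqref{eq:BMS}, and only to remove the logarithm when $k=1$.

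\textit{Overview of the proof:}\\
Following an idea from \cite{R}, we split off bubbles whose scale is below a large power of $\de_v$, and we treat them by induction on the degree. After smoothing, the remaining map is a holomorphic line subbundle of $(\Si\times\C^2,\db-B)$ for a matrix valued form $B$ with $\norm B_{L^2}^2\leqs\de_v$. A gauge transformation of size $(\de_v\abs{\log\de_v})^{1/2}$ replaces $B$ by a harmonic form $\beta$ with $\abs\beta\leqs\de_v^{1/2}$. This step combines H\'elein's construction of holomorphic frames \cite[Chapter 4]{H} with the usual Kuranishi reduction. It turns the map into a solution of the Riccati equation
\begin{equation}\label{eq:Riccati}
\db w=\beta_{12}+(\beta_{11}-\beta_{22})w-\beta_{21}w^2 .
\end{equation}

Suppose now that $w$ has size $\tau$ away from its bubbles. It is then within $O(\tau)$ of a configuration with constant base. On the other hand, if $\tau\gg\abs\beta$ then $w/\tau$ is close to a non-constant meromorphic function, which is impossible below the gonality. Under $(P_k)$ we can make $w/\tau$ holomorphic by a second gauge transformation of size $\abs\beta/\tau$. Undoing the dilation costs a further factor $\tau^{-1}$, except on the torus. The distance is hence at most of order $\min(\tau,\abs\beta\tau^{-2})$, respectively $\min(\tau,\abs\beta\tau^{-1})$, and this explains the exponents $\frac13$ and $\frac12$.

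\textit{Outline of the paper:}\\
Section \ref{sec:twisted} introduces solutions of \eqref{eq:Riccati}. We reduce the problem to such maps in Section \ref{sec:reduction} and analyse them in Section \ref{sec:analysis}. The upper bounds are proved in Section \ref{sec:upper}, the lower bounds in Section \ref{sec:lower} and Theorem \ref{thm:gon} in Section \ref{sec:gon}. Section \ref{sec:technical} contains the proofs of the technical lemmas.

\textit{Notation and conventions:}\\
Constants, including those implicit in $\leqs$, $\sim$ and the word ``small'', may depend on $\Si$ and $k$. In arguments with sequences they may also depend on the sequence, and we pass to subsequences freely. We write $U_r(a)=F_a^{-1}(\DD_r)$. Gradients and Sobolev norms of sphere valued maps refer to $S^2\subset\R^3$, while expressions such as $\tau f$, $\abs f$ and $\db f$ refer to the coordinate on $\hC$. The defect is the integral of
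\begin{equation}\label{eq:q}
q_v:=\tfrac12\abs{\na v}^2-\operatorname{Jac}(v)=\tfrac12\abs{\partial_2v-v\times\partial_1v}^2\sim\frac{\abs{\db v}^2}{(1+\abs v^2)^2},
\end{equation}
where $\partial_1,\partial_2$ is an oriented orthonormal frame. We fix a small absolute constant $\eps_0>0$. It is in particular so small that, by \cite{SU}, holomorphic maps $f:\DD_r\to S^2$ satisfy
\begin{equation}\label{eq:epsreg}
\sup_{\DD_{r/2}}\abs{\na f}\leq Cr^{-1}\norm{\na f}_{L^2(\DD_r)}\qquad\text{whenever }E(f,\DD_r)\leq2\eps_0 .
\end{equation}

We also need $\dist$ for the domain $\Si=\hC$. There we use no charts: all $\om_i$ are defined on $\Si$ itself and the partition is arbitrary, so that $\dist$ is M\"obius invariant.

Three elementary properties of \eqref{def:dist} are used without comment. First, $D(\cdot,\uom)$ is $1$-Lipschitz for the seminorm $\norm{\na\cdot}_{L^2}$. Secondly, $D(v,\uom)$ lies between the absolute difference and the sum of $\norm{\na v}_{L^2}$ and $(8\pi\deg\uom)^{1/2}$. Hence $\dist$ is bounded on maps of bounded energy, and $\deg\uom=\deg v$ is automatic if $\de_v\leq1$ and $D(v,\uom)$ is small. Thirdly, constant bubbles can be discarded, since adding their sets to $\Om_0$ at most doubles $D^2$. On $\hC$ the same applies to a constant base map.

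\section{Definition and basic properties of twisted holomorphic maps}\label{sec:twisted}

Let $B$ be a bounded $(0,1)$-form with values in $\C^{2\times2}$. We call $w\in W^{1,4}(\Si,\mathbb{CP}^1)$ \emph{$B$-holomorphic} if, for every local $W^{1,4}$ lift $s$ of $w$ to $\C^2\setminus\{0\}$, the form $\db s-Bs$ takes values in the line $\C s$. The condition does not depend on the lift. For $s=(w,1)^T$ and $B=\beta$ it is \eqref{eq:Riccati}. We write $g\cdot w$ for the action of $GL_2(\C)$ on $\mathbb{CP}^1$ and record four facts.

\begin{itemize}
\item[(T1)] If $w$ is $B$-holomorphic then $q_w\leqs\abs B^2$. Every Lipschitz map $w$ is $B$-holomorphic for some $B$ with $\abs B^2\sim q_w$.
\item[(T2)] If $g\in W^{1,4}$ is invertible and $\db g=Bg-gB'$, then $w$ is $B$-holomorphic if and only if $g^{-1}\cdot w$ is $B'$-holomorphic.
\item[(T3)] If the values of $A$ at each point $x$ map the line $w(x)$ into itself, then $w$ is $B$-holomorphic if and only if it is $(B-A)$-holomorphic.
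\item[(T4)] If $\abs{g-I}\leq\frac12$ then $\abs{\na(g\cdot w-w)}\leqs\abs{\na g}+\abs{g-I}\abs{\na w}$.
\end{itemize}
For (T1), let $(\db s)^\perp$ be the component of $\db s$ orthogonal to $s$. Then $q_w\sim\abs s^{-2}\abs{(\db s)^\perp}^2$, and we can take $B=\abs s^{-2}(\db s)^\perp s^*$, which is independent of the lift. Fact (T2) follows from $(\db-B)(gt)=g(\db-B')t$, and (T3) is immediate. Fact (T4) holds because $(g,p)\mapsto g\cdot p-p\in\R^3$ is smooth and vanishes for $g=I$.

Let $\HH_0$ be the space of antiholomorphic $1$-forms on $\Si$ and let $\HH=\HH_0\otimes\C^{2\times2}$, with $\abs\cdot$ denoting the $L^2$ norm on these finite dimensional spaces. Let $H$ be the orthogonal projection of $(0,1)$-forms onto $\HH_0$. Hodge theory gives a bounded operator $T:L^4\to W^{1,4}$, whose kernel is a first derivative of Green's function, with
\[
\db T\alpha=\alpha-H\alpha,\qquad \norm{T\alpha}_{L^\infty}\leqs[\alpha]:=\sup_{x\in\Si}\int_\Si\frac{\abs{\alpha(y)}}{d(x,y)}\,dy .
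\]
Both operators act entrywise on matrices.

\begin{lemma}\label{lem:gauge}
Let $\Lambda$ be a bilinear map of norm at most $C_0$ from $\HH\times L^\infty(\Si,\C^{2\times2})$ to the bounded matrix valued $(0,1)$-forms, with $H\Lambda(\xi,I)=\xi$. If $B$ is bounded and $[B]$ is small, then there are $\xi\in\HH$ and $g=I+u\in W^{1,4}$ with $u=T\db g$ and
\[
\db g=Bg-\Lambda(\xi,g),\qquad \norm u_{L^\infty}\leqs[B],\qquad\abs\xi+\norm{\na u}_{L^2}\leqs\norm B_{L^2}.
\]
The constants depend only on $\Si$ and $C_0$.
\end{lemma}

\begin{proof}
Let $u$ lie in a small closed ball of $L^\infty$. The linear equation $\xi+H\Lambda(\xi,u)=H(B+Bu)$ has a unique solution $\xi(u)$. Both $\abs{\xi(u)}$ and the Lipschitz constant of $u\mapsto\xi(u)$ are at most $C\norm B_{L^1}\leqs[B]$. The map
\[
u\mapsto T\big(B(I+u)-\Lambda(\xi(u),I+u)\big)
\]
is therefore bounded by $C[B]$ and is $C[B]$-Lipschitz in $L^\infty$, so it has a fixed point. By the choice of $\xi(u)$ the argument of $T$ is in the kernel of $H$, which gives the equation for $g$. Finally $\norm{\na u}_{L^2}\sim\norm{\db u}_{L^2}\leqs\norm B_{L^2}+\abs\xi$.
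\end{proof}

Locally there is no obstruction. If $\beta\in\HH$ is small and $a\in\Si$, a Neumann series for the Cauchy transform in $C^{1,1/2}(\overline{\DD}_1)$ gives a smooth $g$ with
\begin{equation}\label{eq:local}
\db g=\beta g\ \text{ on }U_1(a),\qquad\norm{g-I}_{C^1}\leqs\abs\beta .
\end{equation}
By (T2), every $\beta$-holomorphic map is of the form $g\cdot f$ on $U_1(a)$ with $f$ holomorphic. In particular it is smooth.

\begin{lemma}\label{lem:compact}
Let $w_n$ be $\beta_n$-holomorphic of degree $k$, where $\beta_n\to0$ in $\HH$. Then a subsequence converges in $C^1_{\rm loc}(\Si\setminus S)$, for a finite set $S$, to a holomorphic map $f:\Si\to S^2$ of degree at most $k$. If $\deg(f)=k$ we can take $S=\emptyset$.
\end{lemma}

\begin{proof}
By (T1), $E(w_n)\to4\pi k$. Let $S$ be the set of atoms of mass at least $\eps_0$ of a weak limit of the energy measures. Convergence away from $S$ follows from \eqref{eq:local}, \eqref{eq:epsreg} and Montel's theorem. The limit has energy at most $4\pi k-\eps_0\#S$, and its singularities are removable.
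\end{proof}

\section{Reduction to twisted holomorphic maps}\label{sec:reduction}

In this section we allow $\gamma=0$. We let $v\in H^1(\Si,S^2)$ have degree $k\geq1$ and small defect, and define its smallest scale by
\[
\rho(v):=\max\{\rho\in(0,\tfrac12]:\ E(v,U_\rho(a))\leq\eps_0\text{ for all }a\in\Si\}.
\]
The following three lemmas are proved in Section \ref{sec:technical}.

\begin{lemma}\label{lem:split}
Suppose that $r\leq\frac12$ and that $e:=E(v,U_{2r}(a)\setminus U_r(a))$ is small. Then there are maps $v^+:\Si\to S^2$ and $v^-:\hC\to S^2$, whose degrees are non-negative and add up to $k$, such that $v^+=v$ outside $U_{2r}(a)$ and
\begin{gather*}
\de_{v^\pm}\leq\de_v+Ce,\qquad E(v,U_r(a))\leq E(v^-)\leq E(v,U_{2r}(a))+Ce,\\
\dist(v)\leqs\dist(v^+)+\dist(v^-)+e^{1/2}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:neck}
There is $c_1\in(0,\frac12]$ with the following property. If $\rho(v)$ is small, then Lemma \ref{lem:split} applies to some $a$ and $r$ for which $2r\leq\rho(v)^{1/2}$, $e\leq\de_v+\rho(v)^{c_1}$ and $\deg(v^-)\geq1$.
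\end{lemma}

\begin{lemma}\label{lem:smooth}
For $0<\rho\leq\rho(v)$ there is a Lipschitz map $\tilde v:\Si\to S^2$ of degree $k$ with
\[
\norm{\na\tilde v}_{L^\infty}\leqs\rho^{-1},\qquad\norm{\na(v-\tilde v)}_{L^2}^2+\de_{\tilde v}\leqs\de_v .
\]
\end{lemma}

The first two lemmas split $v$ at a cost of $O(\de_v)$ if $\rho(v)^{c_1}\leq\de_v$. In the opposite case we use

\begin{prop}\label{prop:reduction}
If $0<\de_v\leq\rho(v)^{c_1}$, then there are $\beta\in\HH$ and a $\beta$-holomorphic map $w$ of degree $k$ with
\[
\abs\beta^2\leqs\de_v,\qquad\norm{\na(v-w)}^2_{L^2}\leqs\de_v\abs{\log\de_v},
\]
and such that for every measurable $U\subset\Si$
\begin{equation}\label{eq:nolog}
\norm{\na v}_{L^2(U)}\leqs\norm{\na w}_{L^2(U)}+\de_v^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\de=\de_v$ and apply Lemma \ref{lem:smooth} with $\rho=\de^{1/c_1}$. By (T1), $\tilde v$ is $B$-holomorphic for a form with $\norm B_{L^2}^2\leqs\de$ and $\norm B_{L^\infty}\leqs\rho^{-1}$. We split the integral in $[B]$ at $d(x,y)=\rho\de$ and use the Cauchy--Schwarz inequality on the outer part. This gives
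\[
[B]\leqs\de+\de^{1/2}\abs{\log(\rho\de)}^{1/2}\leqs(\de\abs{\log\de})^{1/2}.
\]
Lemma \ref{lem:gauge} for $\Lambda(\xi,g)=g\xi$ yields $g$ and $\beta=\xi$ with $\db g=Bg-g\beta$, $\norm{g-I}_{L^\infty}\leqs[B]$ and $\abs\beta+\norm{\na g}_{L^2}\leqs\de^{1/2}$. The map $w=g^{-1}\cdot\tilde v$ is homotopic to $\tilde v$ and is $\beta$-holomorphic by (T2). The remaining estimates follow from (T4), which also gives $\abs{\na\tilde v}\leqs\abs{\na g}+\abs{\na w}$.
\end{proof}

\section{Analysis of twisted holomorphic maps}\label{sec:analysis}

Let $\gamma\geq1$. We want to find exponents $\theta\in(0,1]$ for which
\begin{equation}\label{eq:goal}
\dist(w)\leqs\abs\beta^\theta\quad\text{for all $\beta\in\HH$ with $\abs\beta\leq1$ and all $\beta$-holomorphic $w$ of degree $k$}.
\end{equation}

\begin{prop}\label{prop:rates}
The estimate \eqref{eq:goal} holds with $\theta=1$ if $k<\gon(\Si)$, with $\theta=\frac12$ if $\gamma=1$, and with $\theta=\frac13$ if $(P_k)$ holds.
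\end{prop}

\begin{prop}\label{prop:holder}
Suppose that for maps of small defect $\dist(v)$ is bounded by a multiple of a positive power of $\de_v$, both on $\hC$ in degrees at most $k$ and on $\Si$ in degrees less than $k$. Then \eqref{eq:goal} holds for some $\theta>0$.
\end{prop}

The first of these rests on the following dichotomy. For $\tau\in(0,1]$ let $\Gamma_\tau=\mat\tau001$. If $w$ is $\beta$-holomorphic, then by (T2) the map $w/\tau$ is $\beta'$-holomorphic for
\begin{equation}\label{eq:dilate}
\beta'=\Gamma_\tau^{-1}\beta\Gamma_\tau=\begin{pmatrix}\beta_{11}&\tau^{-1}\beta_{12}\\ \tau\beta_{21}&\beta_{22}\end{pmatrix},\qquad\abs{\beta'}\leq\tau^{-1}\abs\beta .
\end{equation}
Rotations of the target conjugate $\beta$ by unitary matrices, so they change neither $\abs\beta$ nor $\dist(w)$.

\begin{lemma}\label{lem:dichotomy}
Let $w_n$ be $\beta_n$-holomorphic of degree $k$ and let $\kappa_n>0$ satisfy $\kappa_n\to0$ and $\abs{\beta_n}/\kappa_n\to0$. After passing to a subsequence and rotating each $w_n$, one of the following holds.
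\begin{itemize}
\item[(A)] $\dist(w_n)\leqs\kappa_n$.
\item[(B)] There are $\tau_n\in[\kappa_n,1]$ for which $f_n:=w_n/\tau_n$ converges, as in Lemma \ref{lem:compact}, to a non-constant meromorphic function $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m_n\in[0,1]$ be the smallest number for which, after a rotation, $\abs{w_n}\leq m_n$ on a set of at least half the area of $\Si$. Apply this rotation and set $\tau_n=\max(\kappa_n,m_n)$. By \eqref{eq:dilate} and Lemma \ref{lem:compact}, $f_n$ converges to a holomorphic map $f$ away from a finite set $S$. We have to prove (A) if $f$ is constant.

In that case $\abs f\leq1$, and $w_n$ maps most of $\Si$ into a set of diameter $o(\tau_n)$. Thus $m_n=o(\tau_n)$, so $\tau_n=\kappa_n$ for large $n$. Fix $r\leq\frac14$ for which the discs $U_{4r}(a)$, $a\in S$, are disjoint. Outside the discs $U_r(a)$ we then have $\abs{w_n}+\abs{\na w_n}\leqs\kappa_n$.

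Near $a\in S$ write $w_n=g_n\cdot\varphi_n$, with $g_n$ as in \eqref{eq:local} and $\varphi_n$ meromorphic. Then $\abs{\varphi_n}\leqs\kappa_n$ for $r\leq\abs z\leq3r$. Split $\varphi_n=\om_{a,n}+h_n$ on $\DD_{3r}$, where the rational function $\om_{a,n}$ is the sum of the principal parts at the poles in $\DD_r$. Cauchy's formula on the circles of radius $3r$ and $r$ gives
\[
\norm{h_n}_{C^1(\DD_{2r})}\leqs\kappa_n,\qquad\abs{\om_{a,n}'(z)}\leqs\kappa_n\abs z^{-2}\ \text{ for }\abs z\geq2r .
\]
As $w_n=g_n\mat1{h_n}01\cdot\om_{a,n}$, fact (T4) shows that $\norm{\na(w_n-\om_{a,n})}_{L^2(\DD_{2r})}\leqs\kappa_n$. We obtain (A) from the configuration with constant base, bubbles $\om_{a,n}$ and sets $U_{2r}(a)$.
\end{proof}

In case (B) we will find $u_n$ for which $(I+u_n)^{-1}\cdot f_n$ is holomorphic. Then $(I+\tilde u_n)^{-1}\cdot w_n$ is holomorphic for $\tilde u_n=\Gamma_{\tau_n}u_n\Gamma_{\tau_n}^{-1}$. With $\norm u_*:=\norm u_{L^\infty}+\norm{\na u}_{L^2}$, fact (T4) hence gives
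\begin{equation}\label{eq:undo}
\dist(w_n)\leqs\norm{\tilde u_n}_*\leqs\norm{u_n}_*+\tau_n^{-1}\norm{(u_n)_{21}}_*
\end{equation}
whenever the right hand side is small.

\begin{proof}[Proof of Proposition \ref{prop:rates}]
If the claim fails, there are $\beta_n$-holomorphic maps with $\dist(w_n)>n\eps_n^\theta$, where $\eps_n=\abs{\beta_n}>0$. Since $\dist(w_n)$ is bounded, $\eps_n^\theta=O(1/n)$. We apply Lemma \ref{lem:dichotomy} with $\kappa_n=\sqrt n\,\eps_n$ if $\theta=1$ and with $\kappa_n=\eps_n^\theta$ otherwise. Alternative (A) is excluded, so (B) holds. If $k<\gon(\Si)$ this is already a contradiction.

\textit{The exponent $\frac13$.} Choose a closed disc $K\subset\Si\setminus S$ without poles of $f$ and set $N_f=\mat1f01$. The matrices that preserve the line through $(f,1)^T$ are those of the form $N_fYN_f^{-1}$ with $Y$ lower triangular. We claim that
\begin{equation}\label{eq:onto}
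Y\mapsto H(N_fYN_f^{-1})
\end{equation}
maps the smooth lower triangular $(0,1)$-forms supported in $K$ onto $\HH$. Otherwise there is a matrix $\Phi\neq0$ of holomorphic $1$-forms with $\int\tr(\Phi\wedge N_fYN_f^{-1})=0$ for all such $Y$. Then $N_f^{-1}\Phi N_f$ is strictly lower triangular on $K$, that is
\[
\Phi=\begin{pmatrix}f\phi&-f^2\phi\\ \phi&-f\phi\end{pmatrix}.
\]
This identity extends from $K$ to $\Si$ and contradicts $(P_k)$.

Let $\xi\mapsto Y(\xi)$ be a linear right inverse of \eqref{eq:onto} and let $\tilde Q_n\xi=N_{f_n}Y(\xi)N_{f_n}^{-1}$. Since $f_n\to f$ uniformly on $K$, the endomorphisms $H\tilde Q_n$ of $\HH$ tend to the identity. So $Q_n:=\tilde Q_n(H\tilde Q_n)^{-1}$ is uniformly bounded, satisfies $HQ_n\xi=\xi$, and takes values in forms that preserve the line $f_n$.

Let $\beta_n'$ be as in \eqref{eq:dilate}. Lemma \ref{lem:gauge} for $B=\beta'_n$ and $\Lambda(\xi,g)=(Q_n\xi)g$ gives $u_n$ and $\xi_n$ with
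\[
\db u_n=A_n(I+u_n),\qquad A_n:=\beta_n'-Q_n\xi_n,\qquad\abs{\xi_n}+\norm{u_n}_*\leqs\eps_n/\tau_n .
\]
By (T3) the map $f_n$ is $A_n$-holomorphic, so $(I+u_n)^{-1}\cdot f_n$ is holomorphic by (T2). As $\tau_n\geq\eps_n^{1/3}$, estimate \eqref{eq:undo} gives the contradiction $\dist(w_n)\leqs\eps_n\tau_n^{-2}\leq\eps_n^{1/3}$.

\textit{The exponent $\frac12$.} On a torus $(P_k)$ holds, and we can choose $Y(\xi)$ more carefully. We have
\[
N_f\mat{\alpha_1}00{\alpha_2}N_f^{-1}=\mat{\alpha_1}{(\alpha_2-\alpha_1)f}0{\alpha_2}.
\]
Since $1$ and $f$ are linearly independent on $K$, the integrals of $\alpha_1$, $\alpha_2$ and $(\alpha_2-\alpha_1)f$ against $dz$ can be prescribed arbitrarily. We may hence take $Y(\xi)$ to be diagonal whenever $\xi$ is upper triangular. Then $\tilde Q_n$, $H\tilde Q_n$ and $Q_n$ all preserve upper triangularity. Dropping the index $n$, we get
\[
\norm{A_{21}}_{L^\infty}\leqs\abs{\beta'_{21}}+\abs{\xi_{21}} .
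\]
Now $\xi=\beta'+H(Au)$ and $u=T(A+Au)$. Moreover $(Au)_{21}=A_{21}u_{11}+A_{22}u_{21}$, and $A$ and $u$ tend to zero uniformly. Therefore
\[
\abs{\xi_{21}}\leq\abs{\beta'_{21}}+o(1)\big(\norm{A_{21}}_{L^\infty}+\norm{u_{21}}_*\big),\qquad
\norm{u_{21}}_*\leqs\norm{A_{21}}_{L^\infty}+o(1)\norm{u_{21}}_* .
\]
Together these three estimates give $\norm{u_{21}}_*\leqs\abs{\beta'_{21}}\leq\tau\eps$. So \eqref{eq:undo} yields $\dist(w_n)\leqs\eps_n/\tau_n\leq\eps_n^{1/2}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
If no exponent works, there are $\beta_n$-holomorphic maps with $\dist(w_n)>n\eps_n^{1/n}$, and then $\eps_n=\abs{\beta_n}\to0$. It suffices to bound $\dist(w_n)$ by a multiple of a fixed positive power of $\eps_n$ along a subsequence.

The lines $w_n(x)$ form a holomorphic subbundle of degree $-k$ of $(\Si\times\C^2,\db-\beta_n)$. The Picard variety of degree $k$ line bundles is a compact quotient of $\HH_0$. We may thus identify the duals of these subbundles with $(L,\db_L-\alpha_n)$, for a fixed Hermitian holomorphic line bundle $L$ of degree $k$ and forms $\alpha_n\to0$ in $\HH_0$. The inclusions become nowhere vanishing sections $t_n$ of $L\otimes\C^2$ with
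\[
w_n=[t_n],\qquad\db_Lt_n=b_nt_n,\qquad b_n:=\beta_n+\alpha_nI .
\]
We normalise $\norm{t_n}_{L^2}=1$. By elliptic estimates, $t_n$ subconverges smoothly to some $t\neq0$ in $V:=H^0(L)\otimes\C^2$.

\textit{Step 1: approximation of $t_n$.} Let $H_L$ be the projection onto the cokernel of $\db_L$, and let $T_L$ be the inverse of $\db_L$ modulo its kernel and cokernel. For small $b\in\HH$ and $y\in V$ set
\[
s(b,y):=(1-T_Lb)^{-1}y\in C^{1,1/2},\qquad\Psi(b,y):=H_L(b\,s(b,y)).
\]
These maps are analytic and satisfy $\db_Ls=bs-\Psi$. If $y_n$ is the projection of $t_n$ onto $V$, then $t_n=s(b_n,y_n)$ and $\Psi(b_n,y_n)=0$. Hence $\abs{\Psi(\alpha_nI,y_n)}\leqs\eps_n$.

Near a zero of an analytic map between finite dimensional spaces, the distance to the zero set is bounded by a multiple of a positive power of the norm of the map. This is {\L}ojasiewicz's inequality, see \cite[Section 6]{BM}. Applied to $(\alpha,y)\mapsto\Psi(\alpha I,y)$ at $(0,t)$, it gives $\nu\in(0,1]$ and zeros $(\alpha_n',y_n')$ within $O(\eps_n^\nu)$ of $(\alpha_n,y_n)$. The sections $t_n'=s(\alpha'_nI,y_n')$ satisfy
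\begin{equation}\label{eq:tprime}
\db_Lt_n'=\alpha_n't_n',\qquad\norm{t_n-t_n'}_{C^1}\leqs\eps_n^\nu .
\end{equation}

\textit{Step 2: $\min\abs{t_n}\geqs\rho_n^k$ for $\rho_n:=\rho(w_n)$.} Let the minimum be attained at $x_n\to x$. Trivialise $L$ holomorphically near $x$ and use \eqref{eq:local} to write $t_n=g_nP_n$, where $g_n\to I$ in $C^1$ and the $P_n\to t$ are holomorphic. We may assume that $[P_n(x_n)]$ converges to a line $\zeta$. Choose a linear form $\lambda$ on $\C^2$ with $\lambda|_\zeta\neq0$ and $\lambda(t)\not\equiv0$.

By \eqref{eq:epsreg} we have $\abs{\na[P_n]}\leqs\rho_n^{-1}$ near $x$, so $\lambda(P_n)$ has no zero within $c\rho_n$ of $x_n$. The section $\lambda(t)$ of $L$ vanishes at $x$ to some order $j\leq k$. By Hurwitz's theorem, $\abs{\lambda(P_n)}\sim\prod_{i=1}^j\abs{z-z_{i,n}}$ on a fixed disc around $x$, where the $z_{i,n}$ are the zeros of $\lambda(P_n)$ in that disc. Evaluating at $x_n$ proves the claim.

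\textit{Step 3: conclusion.} If $\rho_n^k\geq\eps_n^{\nu/4}$, then by Step 2 and \eqref{eq:tprime} the section $t_n'$ has no zeros. As $\alpha_n'$ is scalar, $[t_n']$ is holomorphic, and
\[
\norm{\na(w_n-[t_n'])}_{L^\infty}\leqs\eps_n^\nu(\min\abs{t_n})^{-2}\leqs\eps_n^{\nu/2}.
\]
If $\rho_n^k<\eps_n^{\nu/4}$, we apply Lemmas \ref{lem:split} and \ref{lem:neck} to $w_n$, whose defect is $O(\eps_n^2)$. Then $e$ and the defects of $w_n^\pm$ are bounded by a multiple of a positive power of $\eps_n$, and $\deg(w_n^+)<k$. The hypothesis of the proposition completes the proof.
\end{proof}

\section{Proof of the upper bounds in Theorem \ref{thm:main} and of Theorem \ref{thm:conc}}\label{sec:upper}

We begin with a general statement.

\begin{prop}\label{prop:transfer}
Suppose that $\gamma=0$ and $\theta=1$, or that $\gamma\geq1$ and \eqref{eq:goal} holds with exponent $\theta$ in all degrees $1,\dots,k$. Then every map $v$ of degree $0,\dots,k$ with $\de_v\leq\frac12$ satisfies
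\[
\dist(v)^2\leqs\de_v^\theta+\de_v\abs{\log\de_v}.
\]
\end{prop}

\begin{proof}
We argue by induction on the degree, first for $\gamma=0$ and then for $\gamma\geq1$. In degree zero $\dist(v)^2\leq2\de_v$. So let $\deg(v)=k\geq1$. We may assume that $\de_v$ is positive and small.

If $\gamma=0$, we use Hersch's lemma \cite{He} to compose $v$ with a M\"obius map so that $\int_{S^2}x\abs{\na v}^2=0$. A small ball then carries at most $\frac23$ of the energy.

If $\rho(v)^{c_1}\geq\de_v$, the claim follows from Proposition \ref{prop:reduction} and \eqref{eq:goal}. For $\gamma=0$ we have $\HH=0$, so $w$ is itself holomorphic.

Otherwise Lemmas \ref{lem:split} and \ref{lem:neck} give maps $v^\pm$ with $\de_{v^\pm}\leqs\de_v$, $\deg(v^+)<k$ and
\[
\dist(v)\leqs\dist(v^+)+\dist(v^-)+\de_v^{1/2}.
\]
The induction hypothesis applies to $v^+$. If $\gamma=0$ it also applies to $v^-$, because $E(v^-)\leq\frac23E(v)+C\de_v<4\pi k$. If $\gamma\geq1$ we apply the result for $\gamma=0$ to $v^-$.
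\end{proof}

Propositions \ref{prop:transfer} and \ref{prop:rates} give the upper bounds in parts (i)--(iii) of Theorem \ref{thm:main} for all $k\geq2$. The upper bound in part (iv) follows by induction on $k$, using Propositions \ref{prop:holder} and \ref{prop:transfer} in turn.

For the remaining statements we need a property of bubbles that is proved in Section \ref{sec:technical}.

\begin{lemma}\label{lem:tails}
If $\uom$ has degree $k$ and constant base, and $D(v,\uom)$ is small, then there are $p_1,\dots,p_k\in\Si$ with
\[
\norm{\na v}_{L^2(\Si\setminus\bigcup_jB_R(p_j))}\leqs R^{-k}D(v,\uom)\qquad\text{for all }R\in(0,1].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
We again use induction, starting from the trivial case of degree zero. Since $\norm{\na v}^2_{L^2}=8\pi k+2\de_v$, we may assume that $\de_v$ is small and that $R\geq C\de_v$ for a large constant $C$.

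If $\rho(v)^{c_1}\geq\de_v$, take $w$ from Proposition \ref{prop:reduction}. Then $\dist(w)\leqs\de_v^{1/2}$ by Proposition \ref{prop:rates}, and all configurations of degree $k<\gon(\Si)$ have constant base. The claim follows from Lemma \ref{lem:tails}, applied to $w$, and \eqref{eq:nolog}.

Otherwise $\rho(v)^{1/2}\leq\de_v$, so the map $v^+$ of Lemmas \ref{lem:split} and \ref{lem:neck} agrees with $v$ outside $B_R(a)$. It has degree less than $k$ and defect $O(\de_v)$. We add $a$ to the points that the induction hypothesis provides for $v^+$.
\end{proof}

Finally let $k=1$ and let $\de_v$ be small. By Theorem \ref{thm:conc}, $E(v,\Si\setminus U_{1/2}(p_1))\leqs\de_v$. Lemma \ref{lem:split} with $a=p_1$ and $r=\frac12$ gives maps $v^\pm$ with defect $O(\de_v)$, where $v^-$ has degree one and $v^+$ has degree zero. Hence \eqref{eq:BMS} implies that $\dist(v)^2\leqs\de_v$.

\section{Proof of the lower bounds in Theorem \ref{thm:main}}\label{sec:lower}

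Since $\Theta_k$ is monotone, it suffices to consider small $\de$. We use two further lemmas from Section \ref{sec:technical}. The first lets us work in the lowest relevant degree, and the second detects the position and the residue of a pole.

\begin{lemma}\label{lem:monotone}
Let $v$ be a Lipschitz map of degree $j\in\{1,\dots,k\}$ from either $\Si$ or $\hC$ to $S^2$, with $0<\de_v\leq1$. Then the function $\Theta_k$ of $\Si$ satisfies $\Theta_k(2\de_v)\geqs\dist(v)^2$.
\end{lemma}

\begin{lemma}\label{lem:pole}
Let $h(\zeta)=r/\zeta+h_0(\zeta)$, where $C_0^{-1}\leq\abs r\leq C_0$ and $h_0$ is holomorphic on $\DD_3$ with $\abs{h_0}\leq C_0$. Let $\om:\DD_2\to S^2$ be holomorphic and suppose that $d:=\norm{\na(\om-h)}_{L^2(\DD_2)}$ is small. Then $\abs{\om-h}\leqs d$ on $\partial\DD_1$, and $\om$ has exactly one pole $\zeta'$ in $\overline\DD_1$. This pole is simple and
\[
\abs{\zeta'}+\abs{\operatorname{Res}_{\zeta'}\om-r}\leqs d.
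\]
The constants depend only on $C_0$.
\end{lemma}

We also note a consequence of Lemma \ref{lem:tails}. Given a non-empty open set $V\subset\Si$, fix $R$ so small that $k$ balls of radius $R$ cover at most half of $V$. For $\tau\leq1$ and $\deg\uom=k$ we find that
\begin{equation}\label{eq:constbase}
\text{if $\abs{\na v}\geqs\tau$ on $V$ and $\uom$ has constant base, then $D(v,\uom)\geqs\tau$.}
\end{equation}

\subsection{Degrees below the gonality}
Let $\chi$ be a fixed cut-off function in a chart, equal to $1$ near the origin. The degree one map $v=\tau\chi/z$ has $\de_v\leqs\tau^2$, and $\dist(v)\geqs\tau$ by \eqref{eq:constbase}. Thus $\Theta_1(\de)\geqs\de$.

For $k\geq2$ we use a version of Rupflin's example \cite[Theorem 1.4]{R}, and include the short argument. For small $\mu>0$ consider the degree two map
\[
u:\hC\to\hC,\qquad u(z)=z+\mu^2/z+\mu\chi_\mu(z).
\]
Here $\chi_\mu=1$ for $\abs z\leq\mu^{3/2}$, $\chi_\mu=0$ for $\abs z\geq\mu^{1/2}$, and $\chi_\mu$ is affine in $\log\abs z$ in between. By \eqref{eq:q}, $0<\de_u\leqs\mu^2/\abs{\log\mu}$. In view of Lemma \ref{lem:monotone}, the bound $\Theta_k(\de)\geqs\de\abs{\log\de}$ follows once we show that $\dist(u)\geqs\mu$. So let $D=D(u,\uom)\leq\mu$, where $\uom$ has degree two and no constant component.

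Suppose that $\uom$ is a single rational map $\om$. Apply Lemma \ref{lem:pole} in the coordinates $\zeta=1/z$ and $\zeta=z/\mu^2$. This accounts for both poles of $\om$, so $\om$ has the same mean value on the circles $\abs z=1$ and $\abs z=\mu^2$. On these circles $\om=u+O(D)$, and the mean values of $u$ are $0$ and $\mu$. Hence $D\geqs\mu$.

Otherwise $\uom$ consists of two M\"obius maps $\om_1,\om_2$. For every measurable set $V$,
\[
\int_V\abs{\na\om_i}^2\leq2\int_V\abs{\na u}^2+2D^2,\qquad\int_V\abs{\na u}^2\leq2\sum_i\int_V\abs{\na\om_i}^2+2D^2 .
\]
On $A=\{1\leq\abs z\leq2\}$ we have $\abs{\na u}\sim1$. So one of the maps, say $\om_1$, has a definite amount of energy on $A$, and this energy does not concentrate as $\mu\to0$. Thus $\om_1$ stays in a compact set of M\"obius maps. The same argument on $\mu^2A$ shows that one of the maps $\om_i(\mu^2\,\cdot)$ stays in a compact set, and necessarily $i=2$. It follows that $\abs{\na\om_1}\sim\abs{\na\om_2}\sim1$ on $\mu A$. Therefore $D^2\geq\int_{\mu A}\min_i\abs{\na\om_i}^2\geqs\mu^2$.

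\subsection{Almost meromorphic functions with prescribed poles}\label{subsec:models}
Let $k=\gon(\Si)$ and $a^*\in\ZZ$. Fix disjoint charts around the points $a_i^*$, with cut-off functions $\chi_i$ that equal $1$ near $a_i^*$. We use the charts to view the components of $a$ near $a^*$, and of $r\in\bigoplus T^{1,0}_{a_i}\Si$, as complex numbers. By unique continuation, $H$ has a linear right inverse $Q$ on $\HH_0$ whose values are smooth forms that vanish near all $a_i^*$. We set
\[
\alpha:=\sum_i\frac{r_i\,\db\chi_i}{z-a_i},\qquad f_{a,r}:=\sum_i\frac{r_i\chi_i}{z-a_i}-T(\alpha-QH\alpha).
\]
Stokes' theorem gives $\abs{H\alpha}\sim\abs{M_ar}$. So $f_{a,r}$ is meromorphic on fixed discs around the $a_i^*$, and away from its poles
\begin{equation}\label{eq:model}
\abs{\db f_{a,r}}=\abs{QH\alpha}\leqs\abs{M_ar}.
\end{equation}
In particular $f_{a,r}$ is meromorphic if $M_ar=0$. As $k=\gon(\Si)$, no entry of a vector $r^*\neq0$ in $\ker M_{a^*}$ can vanish, and so this kernel is one dimensional. For $(a,r)$ near $(a^*,r^*)$, the map $f_{a,r}:\Si\to S^2$ is smooth, has degree $k$ and depends smoothly on $(a,r)$. The constants in the rest of this section may depend on $(a^*,r^*)$.

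\begin{lemma}\label{lem:example}
Let $(a,r)$ be near $(a^*,r^*)$, let $\tau,\eta>0$ be small and let $v=\tau f_{a,r}$. Then $\de_v\leqs\tau^2\abs{M_ar}^2$. If $\dist(v)<\eta\tau$, then there is $(a',r')$ with
\[
M_{a'}r'=0,\qquad\abs{a'-a}\leqs\eta\tau^2,\qquad\abs{r'-r}\leqs\eta\tau .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:q} and \eqref{eq:model}. Let $D(v,\uom)<\eta\tau$. Since $\abs{\na v}\geqs\tau$ on a fixed open set, \eqref{eq:constbase} shows that $\om_0$ is not constant. It thus has degree $k$, there are no bubbles, and $\norm{\na(v-\om_0)}_{L^2}<\eta\tau$.

In the coordinate $\zeta=(z-a_i)/\tau$, the map $v$ is the sum of $r_i/\zeta$ and a bounded holomorphic function. By Lemma \ref{lem:pole}, $\om_0$ has a simple pole at a point $a_i'=a_i+O(\eta\tau^2)$. Its residue in the coordinate $z$ is $\tau r_i'$ with $r_i'=r_i+O(\eta\tau)$. These are all the poles of $\om_0$, so the residue theorem gives $M_{a'}r'=0$.
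\end{proof}

\subsection{Degrees from the gonality onwards}
By Lemma \ref{lem:monotone} it suffices to give Lipschitz examples of degree $k=\gon(\Si)$.

If $\gamma=1$ then $k=2$, and in flat coordinates $\abs{M_ar}\sim\abs{r_1+r_2}$ for every $a$. Take $a=a^*$ and $r=(1,\tau-1)$. For small $\eta$ there is no $r'$ as in Lemma \ref{lem:example}. So $\dist(v)\geqs\tau$ while $\de_v\leqs\tau^4$, which proves $\Theta_2(\de)\geqs\de^{1/2}$.

Let now $\gamma\geq2$, and let $a\notin\ZZ$ be close to $a^*$. Choose a unit vector $r$ with $\abs{M_ar}=\sigma(a)$. Up to a phase, $r$ is close to a fixed unit vector $r^*$ in the line $\ker M_{a^*}$. Take $\tau^2=d(a,\ZZ)$. For small $\eta$ there is no $a'$ as in Lemma \ref{lem:example}, so $\dist(v)\geqs\tau$ and
\begin{equation}\label{eq:keylower}
\Theta_k\big(C\,d(a,\ZZ)\,\sigma(a)^2\big)\geqs d(a,\ZZ).
\end{equation}
Since $k\leq\gamma$, a general set of $k$ points imposes independent conditions on holomorphic $1$-forms. Hence $\ZZ$ is a non-empty, proper, closed subset of the connected manifold $\XX$, and we can choose $a^*$ in its boundary. Then $d(a,\ZZ)$ takes all small positive values near $a^*$. As $\sigma$ is locally Lipschitz, $\sigma(a)\leqs d(a,\ZZ)$, and \eqref{eq:keylower} gives $\Theta_k(\de)\geqs\de^{1/3}$. This completes the proof of Theorem \ref{thm:main}.

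\section{Proof of Theorem \ref{thm:gon}}\label{sec:gon}

\subsection{The criterion}
If $\Theta_k(\de)\leqs\de^{1/(2m+1)}$, then \eqref{eq:keylower} gives $d(a,\ZZ)^{2m+1}\leqs d(a,\ZZ)\sigma(a)^2$ near each $a^*\in\ZZ$. This is \eqref{eq:Lm}.

Conversely, assume \eqref{eq:Lm}. By Propositions \ref{prop:transfer} and \ref{prop:rates} it suffices to prove \eqref{eq:goal} in degree $k$ for $\theta=\frac1{2m+1}$. If this fails, then as in the proof of Proposition \ref{prop:rates} there is a sequence with $\dist(w_n)>n\eps_n^\theta$ to which case (B) of Lemma \ref{lem:dichotomy} applies with $\tau_n\geq\eps_n^\theta$. The limit $f$ must have degree $k$, so $f_n\to f$ in $C^1(\Si)$. Set $\eta_n=\eps_n/\tau_n\leq\eps_n^{2m\theta}$. We claim that there are holomorphic maps $\om_n$ with
\begin{equation}\label{eq:claim}
\norm{f_n-\om_n}_{W^{1,4}(\Si,\R^3)}\leqs\eta_n^{1/m}.
\end{equation}

To prove this we may rotate the target so that $f$ has simple poles $a^*$, with residues $r^*$. Cutting off the gauge transformations \eqref{eq:local}, we change $f_n$ by $O(\eta_n)$ in $C^1$ into a map $\tilde f_n$ that is holomorphic on fixed discs around the $a_i^*$. It has simple poles $a_n\to a^*$ with residues $r_n\to r^*$, and $\abs{\db\tilde f_n}\leqs\eta_n$. Stokes' theorem gives $\abs{M_{a_n}r_n}\leqs\eta_n$. The function $\tilde f_n-f_{a_n,r_n}$ has no poles, so by \eqref{eq:model} it is within $O(\eta_n)$ in $W^{1,4}$ of a constant $c_n=O(1)$.

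By \eqref{eq:Lm} there are $a_n'\in\ZZ$ with $\abs{a_n'-a_n}\leqs\eta_n^{1/m}$. As $M_{a^*}$ has rank $k-1$, the non-zero singular values of $M_{a_n'}$ are bounded below. So there are $r'_n\in\ker M_{a_n'}$ with $\abs{r_n'-r_n}\leqs\eta_n^{1/m}$. Now \eqref{eq:claim} holds for $\om_n=f_{a_n',r_n'}+c_n$.

The rotation that takes a point of $S^2$ to a nearby point along the shortest geodesic depends smoothly on both points. Lifting it to $SU(2)$ we get $f_n=(I+u_n)\cdot\om_n$ with $\norm{u_n}_*\leqs\eta_n^{1/m}\leq\eps_n^{2\theta}$. Then \eqref{eq:undo} gives the contradiction $\dist(w_n)\leqs\eps_n^\theta$.

\subsection{The examples}
Let $m\geq2$ and $k=3(m-1)\geq m+1$, and let $\Si$ be the surface of $y^k=x^{3m}+1$. The affine curve is smooth. There are three points at infinity, at which $x$ and $y$ have poles of order $m-1$ and $m$. The form $\phi_0=y^{1-k}dx$ has neither zeros nor poles on the affine curve and vanishes to order $m(k-2)$ at infinity. Decomposing under $y\mapsto e^{2\pi i/k}y$, we see that the holomorphic forms are the $P\phi_0$ with $P$ in
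\[
\PP:=\operatorname{span}\{x^py^q:\ (m-1)p+mq\leq m(k-2)\}.
\]
This space contains all polynomials of degree at most $k-2$, as well as $x^{k-1}$ and $x^my^{k-1-m}$. Each of its monomials of degree at least $k-1$ is divisible by $x^m$. For affine points $a_i=(x_i,y_i)$ we have
\[
(M_ar)(P\phi_0)=\ell(P):=\sum_ic_iP(x_i,y_i),\qquad c_i=\phi_0(r_i).
\]

Let $f$ be a meromorphic function of degree $k'\in[1,k]$. After composing with a M\"obius map, its poles $a_i$ are simple and affine. Its residues give a functional $\ell$ that vanishes on $\PP$ and has all $c_i\neq0$. So no element of $\PP$ vanishes at all but exactly one of the $a_i$. Testing with products of at most $k-2$ linear functions shows that $k'=k$ and that the $a_i$ are collinear. Testing with polynomials in $x$ of degree $k-1$ shows that $y$ is not constant on this line, so the line is of the form $x=x_0+sy$. Since $\ell(y^q)=0$ for $q\leq k-2$, Vandermonde's determinant shows that $\ell(y^{k-1})\neq0$. But
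\[
0=\ell(x^my^{k-1-m})=s^m\ell(y^{k-1}),
\]
so $s=0$. Thus $\gon(\Si)=k$, the function $f$ is a M\"obius transform of $x$, and $\ZZ$ consists of the unramified fibres of $x$.

We now verify \eqref{eq:Lm} near such a fibre. We may assume that it is affine: the fibre at infinity is unramified only if $m=2$, and is then moved by the automorphism $(x,y)\mapsto(x^{-1},yx^{-2})$. Let $r$ be a unit vector with $\abs{M_ar}=\sigma=\sigma(a)$. Then $\abs{c_i}\sim1$ and the $y_i$ are uniformly separated. Let $x=x_0+sy$ be the line through $a_1$ and $a_2$. For $i\geq3$, testing with $(x-x_0-sy)\prod_{l\neq1,2,i}(y-y_l)$ gives $x_i=x_0+sy_i+O(\sigma)$. As $\ell(y^q)=O(\sigma)$ for $q\leq k-2$, we have $\abs{\ell(y^{k-1})}\sim1$. Testing with $x^my^{k-1-m}$ now gives $\abs s^m\leqs\sigma$. Hence
\[
d(a,\ZZ)\leqs\abs s+\sigma\leqs\sigma^{1/m},
\]
and so $\Theta_k(\de)\leqs\de^{1/(2m+1)}$.

For the lower bound, let $s>0$ be small and let $a_i$ be the points of the curve on the line $x=sy$ that are close to the fibre $x=0$. Then $d(a,\ZZ)\sim s$. For $c_i=\prod_{l\neq i}(y_i-y_l)^{-1}$, the number $\ell(x^py^q)=s^p\ell(y^{p+q})$ vanishes if $p+q\leq k-2$, and is $O(s^m)$ for all other monomials in $\PP$. So $\sigma(a)\leqs s^m$, and \eqref{eq:keylower} gives $\Theta_k(Cs^{2m+1})\geqs s$. \qed

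\section{Proof of the technical lemmas}\label{sec:technical}

Suppose that $v$ has energy $e\leq\eps_0$ on $\DD_{2r}\setminus\DD_r$. Then $\int_{S^1}\abs{\partial_\vartheta v(r'e^{i\vartheta})}^2d\vartheta\leqs e$ for some $r'\in(r,2r)$. Extend this loop harmonically to either side of the circle in $\hC$ and project onto $S^2$. We call the two resulting maps \emph{caps}. Their energy is $O(e)$ and their oscillation is $O(e^{1/2})$, with absolute constants.

\subsection{Proof of Lemma \ref{lem:split}}
Let $v^+$ be $v$ with its part on $U_{r'}(a)$ replaced by the inner cap. Let $v^-$ be given by $v\circ F_a^{-1}$ on $\DD_{r'}$ and by the outer cap elsewhere. The two caps form a map of degree zero, so the degrees of $v^\pm$ add up to $k$. The bounds on $E(v^-)$ are clear, and those on $\de_{v^\pm}$ follow from $0\leq q_u\leq\abs{\na u}^2$. The degrees are non-negative since $\de_{v^\pm}<4\pi$.

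Given configurations for $v^\pm$, we form one for $v$ as follows. We remove $U_{r'}(a)$ from the sets that belong to $v^+$. We intersect the sets that belong to $v^-$ with $\DD_{r'}$, and regard the corresponding maps as bubbles at $a$. Since
\[
D(v,\uom)^2=\sum_i\norm{1_{\Om_i}\na v-\na\om_i}_{L^2(\Si_i)}^2,
\]
the error that results from shrinking the sets is at most the $\dot H^1$ norm of the caps. \qed

\subsection{Proof of Lemma \ref{lem:neck}}
Let $\rho=\rho(v)$ and choose $a$ with $E(v,U_\rho(a))=\eps_0$. The set $U_{\sqrt\rho}(a)\setminus U_\rho(a)$ contains at least $c\abs{\log\rho}$ consecutive dyadic annuli. By the pigeonhole principle, some block of $2l+1$ consecutive ones, with $l\geqs\abs{\log\rho}$, carries energy at most $\eps_0$. Let $E_j$ be the energy on the middle $2j+1$ annuli of this block.

For $j<l$, attach caps in the two annuli adjacent to these $2j+1$. This gives a map on $\hC$ with energy $O(\eps_0)<4\pi$. It has degree zero, so its energy equals its defect, and
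\[
E_j\leq\de_v+C(E_{j+1}-E_j),\qquad\text{that is}\qquad E_j-\de_v\leq\tfrac C{C+1}(E_{j+1}-\de_v).
\]
Iterating gives $E_0\leq\de_v+\rho^{c_1}$ for a suitable $c_1$, and we split along the middle annulus. As $E(v^-)\geq\eps_0>\de_{v^-}$, the degree of $v^-$ is positive. \qed

\subsection{Proof of Lemma \ref{lem:smooth}}
We first prove a local statement. If $v\in H^1(\DD_1,S^2)$ has energy at most $\eps_0$ and $\de':=\int_{\DD_1}q_v$, then there is a holomorphic $h:\DD_{1/4}\to S^2$ with
\begin{equation}\label{eq:localapprox}
\norm{\na h}_{L^\infty}\leqs1,\qquad\norm{v-h}_{H^1(\DD_{1/4},\R^3)}^2\leqs\de'.
\end{equation}
Attach an outer cap along a circle of radius $r'\in(\frac12,1)$, and rotate so that the cap takes values in $\{\abs z<\frac12\}$. The resulting map $u$ has degree zero. Thus $\int\psi(u)\operatorname{Jac}(u)=0$ for every smooth function $\psi$ on $S^2$, as follows for $H^1$ maps from the density of smooth maps \cite{ScU}. Take $0\leq\psi\leq1$ with $\psi=0$ for $\abs z\leq\frac12$ and $\psi=1$ for $\abs z\geq1$. Then
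\[
\tfrac12\int_{\DD_{r'}\cap\{\abs v\geq1\}}\abs{\na v}^2\leq\int_{\DD_{r'}}\psi(v)q_v\leq\de'.
\]
Fold $v$ across the equator, that is, let $f=v$ where $\abs v\leq1$ and $f=1/\bar v$ elsewhere. Then $\norm{\db f}^2_{L^2(\DD_{r'})}\leqs\de'$. As $f=v$ on $\partial\DD_{r'}$, we also have $\norm{v-f}^2_{H^1(\DD_{r'},\R^3)}\leqs\de'$.

Subtracting the Cauchy transform of $1_{\DD_{r'}}\db f$ from $f$ gives a holomorphic function $h$ with $\norm{f-h}^2_{H^1(\DD_{r'},\C)}\leqs\de'$. Since $\abs f\leq1$, the function $h$ is bounded in $L^2(\DD_{r'})$ and so in $C^1(\DD_{1/4})$. The inverse stereographic projection has bounded first and second derivatives, and \eqref{eq:localapprox} follows.

Now choose points $a_j$ for which the discs $U_{\rho/16}(a_j)$ cover $\Si$ and the discs $U_\rho(a_j)$ have bounded overlap. Let $\chi_j$ be a partition of unity with $\operatorname{supp}\chi_j\subset U_{\rho/8}(a_j)$ and $\abs{\na\chi_j}\leqs\rho^{-1}$. Rescaling \eqref{eq:localapprox} gives holomorphic maps $h_j$ on $V_j=U_{\rho/4}(a_j)$, viewed from now on as maps into $\R^3$, with
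\[
\abs{\na h_j}\leqs\rho^{-1},\qquad\sum_j\int_{V_j}e_j^2\leqs\de_v\quad\text{for}\quad e_j:=\abs{\na(v-h_j)}+\rho^{-1}\abs{v-h_j}.
\]
Each point of $\operatorname{supp}\chi_j\cap\operatorname{supp}\chi_l$ is the centre of a ball of radius $c\rho$ in $V_j\cap V_l$. The Lipschitz and $L^2$ bounds therefore give $\abs{h_j-h_l}\leqs\de_v^{1/4}$ at such points. So $\hat v=\sum\chi_lh_l$ is uniformly close to $S^2$, and $\tilde v:=\hat v/\abs{\hat v}$ satisfies $\abs{\na\tilde v}\leqs\rho^{-1}$.

On $\operatorname{supp}\chi_j$ we have $\hat v-h_j=\sum_l\chi_l(h_l-h_j)$, and thus
\[
\abs{\na(\tilde v-h_j)}+\rho^{-1}\abs{\tilde v-h_j}\leqs\sum_l1_{V_l}e_l .
\]
By \eqref{eq:q} and $q_{h_j}=0$, the left hand side also controls $q_{\tilde v}^{1/2}$. Integrating gives $\norm{\na(v-\tilde v)}^2_{L^2}+\de_{\tilde v}\leqs\de_v$. The two maps have small defects and nearly the same energy, so they have the same degree. \qed

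\subsection{Proof of Lemma \ref{lem:tails}}
Let $D=D(v,\uom)$ and let $\om$ be one of the bubbles, of degree $l$. Rotate it so that $\om(\infty)=0$. As $\norm{\na\om}_{L^2(\hC\setminus\DD_1)}\leq D$, estimate \eqref{eq:epsreg} in the coordinate $1/z$ gives $\abs\om\leqs D$ for $\abs z\geq2$. Hence $\om=P/\prod_{j=1}^l(z-z_j)$, with $\abs{z_j}<2$ and a polynomial $P$ that satisfies $\abs P\leqs D$ on $\DD_3$. It follows that
\[
\abs{\na\om(z)}\leqs D\,\big(\min_j\abs{z-z_j}\big)^{-l-1}\qquad\text{on }\DD_1 .
\]
This remains true if each $z_j$ is replaced by the nearest point of $\overline\DD_1$, which corresponds to a point of $\Si$. Outside the balls of radius $R$ around these $l$ points, the $L^2(\DD_1)$ norm of $\na\om$ is thus $O(DR^{-l})$. We sum over the bubbles and use \eqref{def:dist}. \qed

\subsection{Proof of Lemma \ref{lem:monotone}}
Suppose first that $v$ is defined on $\Si$. Make $v$ constant on a ball of radius $\frac1n$ by changing it on the concentric ball of radius $\frac2n$. If $j<k$, insert there a cut-off and highly concentrated rational map of degree $k-j$. This gives maps $v_n$ of degree $k$ with $\de_{v_n}\to\de_v$ and $\na v_n\to\na v$ almost everywhere.

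Choose $\uom_n$ with $D(v_n,\uom_n)\leq\dist(v_n)+\frac1n$. Along a subsequence the number of bubbles is constant, the charts converge, and each $\om_{i,n}$ converges in $C^1_{\rm loc}$, away from finitely many points, to a possibly constant holomorphic map $\om_i$. For given maps, the minimum of $D^2$ over all partitions is
\[
\int_\Si\min_i\Big(\abs{\na(v-\om_i)}^2+\sum_{l\neq i}\abs{\na\om_l}^2\Big)+\sum_{i\geq1}\int_{\hC\setminus\DD_1}\abs{\na\om_i}^2,
\]
where at each point only the base and the bubbles whose chart contains that point are used. Fatou's lemma hence gives a partition with $D(v,\uom)\leq\liminf\dist(v_n)$. If this number is small, then $\uom$ has degree $j$, and we can discard its constant bubbles. As $\dist(v)\leqs1$, we get in either case
\[
\dist(v)^2\leqs\liminf\dist(v_n)^2\leq\Theta_k(2\de_v).
\]

If $v$ is defined on $\hC$, fix $a\in\Si$ and let $v_n=v(nF_a)$ on $U_{1/4}(a)$. Cut this map off to the constant $v(\infty)$ on $U_{1/2}(a)\setminus U_{1/4}(a)$, and insert the missing degree outside $U_{1/2}(a)$, so that again $\de_{v_n}\to\de_v$. Choose $\uom_n$ as before and drop the bubbles whose charts stay away from $a$. Each chart extends to the concentric ball of radius $2R_0$, so the remaining $\om_{i,n}$ are defined on a fixed neighbourhood of $a$. In the coordinate $nF_a$ they subconverge to rational maps away from finitely many points. We conclude by Fatou's lemma as above. \qed

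\subsection{Proof of Lemma \ref{lem:pole}}
The admissible maps $h$ form a compact family in $C^1(\overline\DD_2,S^2)$. We first view $h$ and $\om$ as maps into $\R^3$. By Poincar\'e's inequality, $\norm{\om-h-b}_{L^2}\leqs d$ for some $b\in\R^3$ with $\abs b\leq2$. As $\om$ and $h$ have unit length, this implies that $\norm{2b\cdot h+\abs b^2}_{L^2}\leqs d$. The image of $h$ is not contained in a plane, so $1,h^1,h^2,h^3$ are linearly independent, uniformly in the family. Thus $\abs b\leqs d$ and $\norm{\om-h}_{L^2}\leqs d$.

The map $\om$ has energy at most $\eps_0$ on all discs of a fixed small radius. By \eqref{eq:epsreg} it is uniformly Lipschitz on $\DD_{3/2}$, and hence uniformly close to $h$ there. On small discs both maps therefore lie in a bounded part of one stereographic chart, and the mean value property gives $\abs{\om-h}_{\R^3}\leqs d$ on $\overline\DD_1$.

On a small fixed disc around the origin we now have $1/\om-1/h=O(d)$, where $1/h=\zeta/r+O(\zeta^2)$. Rouch\'e's theorem and Cauchy's estimates give the claims about the pole and its residue. On the rest of $\overline\DD_1$ the function $h$ is bounded, so there $\om$ is finite and $\om-h=O(d)$. \qed

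\begin{thebibliography}{99}

\bibitem{AN} T. Akahori and M. Namba, \emph{Examples of obstructed holomorphic maps}. Proc. Japan Acad. Ser. A \textbf{54} (1978), no.~7.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol.~I}. Springer, 1985.

\bibitem{BMS} A. Bernand-Mantel, C. B. Muratov and T. M. Simon, \emph{A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $S^2$}. Arch. Ration. Mech. Anal. \textbf{239} (2021) 219--299.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}. Publ. Math. IH\'ES \textbf{67} (1988) 5--42.

\bibitem{DSW} B. Deng, L. Sun and J. Wei, \emph{Quantitative stability of harmonic maps from $\R^2$ to $S^2$ with a higher degree}. Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem{G} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}. Invent. Math. \textbf{66} (1982) 251--275.

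\bibitem{H} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}. Second edition, Cambridge University Press, 2002.

\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}. C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970) A1645--A1648.

\bibitem{HZ} J. Hirsch and K. Zemas, \emph{A note on a rigidity estimate for degree $\pm1$ conformal maps on $S^2$}. Bull. Lond. Math. Soc. \textbf{54} (2022) 256--263.

\bibitem{MRS} A. Malchiodi, M. Rupflin and B. Sharp, \emph{{\L}ojasiewicz inequalities near simple bubble trees}. Amer. J. Math. \textbf{146} (2024) 1361--1397.

\bibitem{R} M. Rupflin, \emph{Sharp quantitative rigidity results for maps from $S^2$ to $S^2$ of general degree}. arXiv:2305.17045.

\bibitem{RW} M. Rupflin and S. Woodward, \emph{A sharp quantitative stability result near infinitely concentrated minimisers}. arXiv:2603.25361.

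\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}. Ann. of Math. \textbf{113} (1981) 1--24.

\bibitem{ScU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}. J. Differential Geom. \textbf{18} (1983) 253--268.

\bibitem{T} P. Topping, \emph{A rigidity estimate for maps from $S^2$ to $S^2$ via the harmonic map flow}. Bull. Lond. Math. Soc. \textbf{55} (2023) 338--343.

\end{thebibliography}
\end{document}
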